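# A Short Proof of the Sparse Risk Bound for High-Dimensional Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer, Kennedy and Opper (2026) estimate the mean potential outcomes of a treatment with $k$ levels by doubly robust Lasso and best subset selection. Their main theorem bounds the risk under $s$-sparsity by a multiple of $s\log(k)/n+(s/k)(\delta_n\epsilon_n)^2$, where $\delta_n$ and $\epsilon_n$ are nuisance errors. We give a short, self-contained proof. It measures the score by the Euclidean length of its $s$ largest entries, so that bias, sampling noise and the mismatch between the two folds can each be bounded in the norm that suits it. The only concentration tool is the inequality $e^x\le 1+x+x^2$ for $|x|\le1$. The argument also removes the condition $n\ge s^4\log(k)/k^2$ and replaces $\log k$ by $\log(ek/s)$, which matches the known minimax lower bound.

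## 1 Introduction

When hospitals or schools are compared, the treatment has many levels and each level has few observations. With $k$ levels and $n$ observations, the mean potential outcomes cannot in general be estimated with average squared error below order $k/n$. Kramer, Kennedy and Opper (2026), henceforth KKO, show that sparsity helps. If at most $s$ of the means differ from a known baseline, then their Theorem 1 replaces $k/n$ by $s\log(k)/n$, plus a product of nuisance errors.

Their proof has three layers. A master theorem for pseudo-outcome regression controls the in-sample error. A second theorem converts this to population error. A third argument checks the hypotheses of both and bounds moments of the largest treatment count. We show that one deterministic inequality and one exponential moment suffice.

### 1.1 Our Contributions

- In Section 3 we *state a stronger form* of KKO's Theorem 1, and in Appendix A.1 we *prove it from first principles*. The proof treats both estimators together and quotes no result of KKO and no concentration theorem.
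- In Section 3.3 we *close the logarithmic gap* between their upper and lower bounds, and *remove one of their two sample size conditions*.
- In Section 4 we *recover their master theorem* from the same two lemmas. For best subset selection it needs an additional hypothesis, as an example shows.

### 1.2 Related work

The only earlier proof we know is in KKO's Appendices B.1, B.2 and B.5. The model and the estimators are theirs. Like them, we use the basic inequality and the cone condition of Lasso theory (Bickel et al., 2009; Wainwright, 2019, Chapter 7), and the usual product formula for the bias of the augmented weighting estimator (Robins et al., 1994). The remaining steps compare as follows.

| Task | KKO | This paper |
|---|---|---|
| Sampling noise | Bernstein's inequality and an Orlicz-norm maximal inequality | One exponential moment |
| Mismatch between folds | The same tools, over all $k$ levels | A variance, on the $s$ active levels |
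| Random first-fold weights | Second and fourth moments of the largest count, and a balls-into-bins tail integral | Bounded on one event |
| In-sample to population error | Sample covariance condition, a maximal inequality over $k^2$ entries, and Hölder's inequality | Not needed |

Our tools are also classical. The length of the $s$ largest entries of a vector appears in mean width calculations for sparse vectors (Plan and Vershynin, 2013), and Bellec et al. (2018) sort the noise to obtain $\log(k/s)$ rates for the Lasso. Bounding the overshoot above a threshold, one coordinate at a time, is familiar from soft thresholding (Donoho and Johnstone, 1994; Oymak and Hassibi, 2016) and from maxima of dependent variables (Lai and Robbins, 1976). What we add is the way these tools are applied to KKO's score, in equation (5) below.

## 2 Setup & Notation

The data are two independent folds $D_1,D_2$, each consisting of $n$ iid copies of $Z=(X,A,Y)\sim\mathbb P$, with $A\in\{1,\dots,k\}$. Their empirical measures are $\mathbb P_n^1$ and $\mathbb P_n^2$. If $f$ depends on $D_1$, then $\mathbb Pf$ integrates over a new observation with $D_1$ held fixed. Write
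$$\mu_a(x)=\mathbb E(Y\mid X=x,A=a),\qquad \pi_a(x)=\mathbb P(A=a\mid X=x)>0.$$
The population, first-fold and second-fold proportions of level $a$ are
$$\varpi_a=\mathbb P(A=a),\qquad \widehat\varpi_a=\mathbb P_n^1\mathbf 1(A=a),\qquad w_a=\mathbb P_n^2\mathbf 1(A=a).$$

For $v\in\mathbb R^k$, let $v_T$ be its restriction to the coordinates in $T$. For an integer $1\le s\le k$, define
$$\|v\|_{(s)}=\max_{|T|= s}\|v_T\|_2 .$$
This is a norm, and it satisfies
$$\|v\|_{(s)}\le\sqrt s\,\|v\|_\infty\qquad\text{and}\qquad\|v\|_{(s)}\le\|v\|_2. \tag{1}$$
The symbol $\lesssim$ hides factors that depend only on the constants in the stated assumptions.

## 3 Estimation and Minimax Optimality

### 3.1 Setup & Model Assumption

Given a known intercept $\psi_0$, the target $\psi\in\mathbb R^k$ has entries $\psi_a=\mathbb E\{\mu_a(X)\}-\psi_0$. Under consistency and no unmeasured confounding, $\psi_0+\psi_a$ is the mean potential outcome at level $a$.

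We assume $\|\psi\|_0\le s$. Nothing is lost by taking $s$ to be an integer in $[1,k]$, since for $s=0$ both estimators below equal $\psi=0$.

### 3.2 The Estimators

**First Stage.** From $D_1$, construct $\widehat\mu_a$ and $\widehat\pi_a>0$, and set
$$\widehat\varphi_a(Z)=\frac{\mathbf 1(A=a)}{\widehat\pi_a(X)}\{Y-\widehat\mu_a(X)\}+\widehat\mu_a(X)-\psi_0 .$$
The nuisance errors are $\delta_n(a)=\|\pi_a/\widehat\pi_a-1\|$ and $\epsilon_n(a)=\|\mu_a-\widehat\mu_a\|$, both in $L_2(\mathbb P_X)$.

**Second Stage.** KKO's empirical risk is
$$\widehat R(\beta)=\sum_{a=1}^k\left(w_a\beta_a^2-2y_a\beta_a\right),\qquad y_a=\widehat\varpi_a\,\mathbb P_n^2\widehat\varphi_a. \tag{2}$$
The Lasso minimizes $\widehat R$ subject to $\|\beta\|_1\le\|\psi\|_1$. Best subset selection minimizes it subject to $\|\beta\|_0\le s$. Ties may be broken by any measurable rule.

*Remark 1 (Tuning and empty levels).* KKO write $s$ for both constraints, and specify in their Remark 7 that the Lasso radius is $\|\psi\|_1$. We follow this.

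One further convention is needed. With positive probability a level is absent from $D_2$, and then (2) can be unbounded below on the $\ell_0$ ball. For best subset selection we therefore fix $\beta_a=0$ whenever $w_a=0$. The proof works equally for any other rule that, on this event, returns entries of size $O(n)$.

### 3.3 Error Guarantee

**Theorem 1.** *Let $k\ge2$ and $\|\psi\|_0\le s$, and let $\widehat\psi$ be the Lasso or the best subset selection estimator. Suppose there are constants $c,C,B>0$ such that, almost surely and for every $a$,*

1. *$c/k\le\varpi_a\le C/k$;*
2. *$\widehat\varpi_a/\widehat\pi_a(X)\le B$;*
3. *$|\widehat\mu_a(X)|,\ |Y|,\ |\psi_0|\le B$.*

*Suppose also that $\delta_n(a)\le\delta_n$ and $\epsilon_n(a)\le\epsilon_n$ for every $a$. If $n\ge\gamma k\log k$ with $\gamma=128/c$, then*
$$\mathbb E\sum_{a=1}^k\varpi_a(\widehat\psi_a-\psi_a)^2\ \lesssim\ \frac{s\log(ek/s)}{n}+\frac sk(\delta_n\epsilon_n)^2 .$$

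Since $\log(ek/s)\le3\log k$, this contains KKO's Theorem 1. Their statement also requires $n\ge s^4\log(k)/k^2$, which is the stricter condition once $s\gg k^{3/4}$.

The proof rests on one observation. The estimation error is controlled by the $\|\cdot\|_{(s)}$ norm of the score $(y_a-w_a\psi_a)_a$, and the score has three parts:

- The bias is small in every coordinate, so the first bound in (1) handles it.
- The mismatch between the folds vanishes off the support of $\psi$, so the second bound in (1) reduces it to a variance.
- The sampling noise is the only part that needs an exponential moment.

*Remark 2 (Minimax optimality).* For $9\le s\le k/8$, KKO's Theorem 2 gives a lower bound of order $\min\{s\log(k/s)/n,\ s/k\}$. Under our sample size condition the minimum is its first entry. The first term in Theorem 1 therefore has the order of the lower bound throughout this range. The original upper bound matches it only when $\log(k/s)\asymp\log k$.

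*Remark 3 (Level-specific nuisance errors).* The proof also gives the refinement in KKO's Remark 11. If the factors $\widehat\varpi_a\delta_n(a)\epsilon_n(a)$ are kept in the bias term of (5), the second term of the bound becomes $sk\,\mathbb E\max_a\{\widehat\varpi_a\delta_n(a)\epsilon_n(a)\}^2$.

## 4 Extensions

This section is not needed for Theorem 1. Let $g(Z)\in\mathbb R^k$ be a function constructed from $D_1$, and let $\Sigma$ be a positive semidefinite matrix that may depend on both folds. Let $\widehat\psi$ minimize $\beta^T\Sigma\beta-2\beta^T\mathbb P_n^2g$ subject to either $\|\beta\|_1\le\|\psi\|_1$ or $\|\beta\|_0\le s$.

**Theorem 2.** *Let $k\ge 2$, $\|\psi\|_0\le s$ and $1\lesssim r\lesssim n/\log k$. Assume:*

- *(a) $|g_j|\le r$ and $\mathbb Pg_j^2\le\widehat r$ for all $j$, where $\widehat r$ is a function of $D_1$ with $\mathbb E\widehat r\lesssim r$;*
- *(b) for a constant $\kappa>0$, on an event $G$ with $\mathbb P(G^c)\lesssim\log(k)/n$, we have $v^T\Sigma v\ge\kappa\|v\|_2^2$ whenever $\|v\|_1\le2\sqrt s\|v\|_2$;*
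- *(c) $\|\widehat\psi-\psi\|_1\lesssim s$ on $G^c$.*

*Then*
$$\mathbb E\{(\widehat\psi-\psi)^T\Sigma(\widehat\psi-\psi)\}\lesssim\frac{sr\log k}{n}+s\,\mathbb E\|\mathbb Pg-\Sigma\psi\|_\infty^2 .$$

*Remark 4 (The master theorem).* In the notation of KKO's Theorem 4, take
$$g=\widehat\varphi_1V_A+\int\widehat\varphi_{2,a}V_a\,d\widehat{\mathbb P}(a),\qquad \Sigma=\int V_aV_a^T\,d\widetilde{\mathbb P}(a).$$
Their assumptions (i) and (ii) give (a) with $r\asymp r_1(k)$, and their (iv) is (b). By their (vi) and Fubini's theorem, the $j$th entry of $\mathbb Pg-\Sigma\psi$ is
$$\int\mathbb P\big\{\mathbb E(\widehat\varphi_1\mid X,A=a)\,p_{A\mid X}(a\mid X)+\widehat\varphi_{2,a}-V_a^T\psi\big\}V_{a,j}\,d\widehat{\mathbb P}(a)+(\widehat{\mathbb P}-\widetilde{\mathbb P})(V_A^T\psi\,V_{A,j}).$$
Their (iii) and (v) bound these two terms, and their rate follows.

*Remark 5 (Assumption (c)).* KKO use (c) in their proof without listing it. It holds for the Lasso when $\|\psi\|_1\le s$, that is, when $\psi$ is feasible for their radius $s$. For best subset selection it cannot be omitted.

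To see this, take $k=2$, $s=1$, $n$ odd, $\psi=(1,0)$ and $g=(1,Y)$, with $Y$ a fair sign. Let $\Sigma=I$, except on a $D_1$-event of probability $1/n$ on which $\Sigma=\operatorname{diag}(1,\eta)$, where $0<\eta<n^{-2}$. In KKO's notation, $V_a$ is the $a$th unit vector, $\widehat\varphi_1=0$, $\widehat\varphi_{2,a}=g_a$, $\widehat{\mathbb P}$ is counting measure, and $\widetilde{\mathbb P}$ has masses $\Sigma_{aa}$.

All their hypotheses hold, with $r_1=1$, no nuisance error, and constants free of $\eta$. On the exceptional event, $|\mathbb P_n^2Y|\ge1/n$ forces $\widehat\psi=(0,\mathbb P_n^2Y/\eta)$. The risk is then at least $1/(n^2\eta)$, which is unbounded as $\eta\to0$.

Theorem 1 needs no such assumption, because its exceptional event is exponentially rare.

## 5 Discussion

The risk bound for a many-valued treatment follows from a single decomposition of the score, measured in a norm adapted to sparsity. This shortens the proof and gives the optimal logarithm.

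Two restrictions remain from KKO. The constraints depend on $\psi$, and every level must have at least of order $\log k$ expected observations. It would be useful to have an equally short analysis of a data-driven constraint.

## Appendix A: Proofs of Upper Bounds

### A.1 Proof of Theorem 1

Throughout, write $h=\widehat\psi-\psi$ and $L=\log(ek/s)\ge1$.

#### A.1.1 Basic Inequality

**Lemma 1.** *Let $\Sigma$ be symmetric and $\|\psi\|_0\le s$. Let $\widehat\psi$ minimize $\beta^T\Sigma\beta-2y^T\beta$ subject to $\|\beta\|_1\le\|\psi\|_1$ or to $\|\beta\|_0\le s$. Put $\xi=y-\Sigma\psi$. Then*
$$\|h\|_1\le2\sqrt s\,\|h\|_2\qquad\text{and}\qquad h^T\Sigma h\le2\xi^Th\le6\|\xi\|_{(s)}\|h\|_2 .$$

*Proof.* Under the $\ell_0$ constraint, $h$ has at most $2s$ nonzero entries, which gives the first claim. Under the $\ell_1$ constraint, let $S$ be the support of $\psi$. Then
$$\|\psi\|_1\ge\|\psi+h\|_1\ge\|\psi\|_1-\|h_S\|_1+\|h_{S^c}\|_1,$$
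so $\|h\|_1\le2\|h_S\|_1\le2\sqrt s\|h\|_2$.

Since $\psi$ is feasible, comparing the objective at $\psi+h$ and at $\psi$ gives $h^T\Sigma h\le2\xi^Th$. The $s$ largest entries of $\xi$ in absolute value have length $\|\xi\|_{(s)}$, and every other entry is at most $\|\xi\|_{(s)}/\sqrt s$ in absolute value. Hence
$$\xi^Th\le\|\xi\|_{(s)}\big(\|h\|_2+\|h\|_1/\sqrt s\big)\le3\|\xi\|_{(s)}\|h\|_2.\qquad\square$$

#### A.1.2 An Exponential Moment

**Lemma 2.** *Let $\mathbb P_n$ be the empirical measure of $n$ iid observations. If $|f|\le1$ and $\mathbb Pf^2\le q$, then*
$$\mathbb E\exp\{\lambda(\mathbb P_n-\mathbb P)f\}\le\exp(q\lambda^2/n)\qquad\text{for }|\lambda|\le n. \tag{3}$$
*If $f_1,\dots,f_k$ all satisfy these bounds and $L\le nq$, then the vector with entries $\zeta_a=(\mathbb P_n-\mathbb P)f_a$ satisfies*
$$\mathbb E\|\zeta\|_{(s)}^2\le10\,sqL/n. \tag{4}$$

*Proof.* Put $\theta=\lambda/n$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
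$$\mathbb Pe^{\theta f}\le1+\theta\,\mathbb Pf+\theta^2q\le\exp(\theta\,\mathbb Pf+\theta^2q).$$
Raising this to the $n$th power gives (3).

Now take $\lambda=\sqrt{nL/q}\le n$ and $t=2L/\lambda$. Since $x_+^2\le e^x$ for all real $x$, applying (3) at $\pm\lambda$ gives
$$\mathbb E(|\zeta_a|-t)_+^2\le\lambda^{-2}\,\mathbb Ee^{\lambda|\zeta_a|-2L}\le2\lambda^{-2}e^{-L}\le\frac{s}{k\lambda^2}.$$
Because $\zeta_a^2\le2t^2+2(|\zeta_a|-t)_+^2$, we conclude that
$$\mathbb E\|\zeta\|_{(s)}^2\le2st^2+2\sum_{a=1}^k\mathbb E(|\zeta_a|-t)_+^2\le\frac{(8L^2+2)s}{\lambda^2}\le\frac{10\,sqL}{n}.\qquad\square$$

#### A.1.3 Decomposition of the Error

We may assume $B\ge1$. Note that $c\le1\le C$ and $|\psi_a|\le2B$. Put $M=4B^2$ and $f_a=\widehat\varpi_a\widehat\varphi_a/M$. Assumptions 2 and 3 give
$$|f_a|\le\tfrac12\{\mathbf 1(A=a)+\widehat\varpi_a\}\le1,\qquad\text{so}\qquad \mathbb Pf_a^2\le\tfrac12(\varpi_a+\widehat\varpi_a)\quad\text{and}\quad|y_a|\le M .$$
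Conditioning on $X$ and applying Cauchy–Schwarz,
$$b_a:=\mathbb P\widehat\varphi_a-\psi_a=\mathbb P\{(\pi_a/\widehat\pi_a-1)(\mu_a-\widehat\mu_a)\},\qquad|b_a|\le\delta_n(a)\epsilon_n(a)\le\delta_n\epsilon_n .$$
The risk (2) has the form in Lemma 1 with $\Sigma=\operatorname{diag}(w)$. Its score is
$$\xi_a=y_a-w_a\psi_a=\underbrace{M(\mathbb P_n^2-\mathbb P)f_a}_{\text{noise}}+\underbrace{\widehat\varpi_ab_a}_{\text{bias}}+\underbrace{(\widehat\varpi_a-w_a)\psi_a}_{\text{mismatch}}. \tag{5}$$

Define
$$G_1=\{\widehat\varpi_a\le\tfrac32\varpi_a\text{ for all }a\},\qquad G=G_1\cap\{w_a\ge\tfrac12\varpi_a\text{ for all }a\},$$
and put $q=2C/k$. The event $G_1$ depends only on $D_1$, and on it $\widehat\varpi_a\le q$ and $\mathbb Pf_a^2\le q$. We bound the squared $\|\cdot\|_{(s)}$ norm of each part of (5).

- *Noise.* We have $L\le3\log k\le nq$. On $G_1$, apply (4) conditionally on $D_1$. The conditional expectation is at most $10M^2sqL/n$.
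- *Bias.* On $G_1$, the first bound in (1) gives at most $sq^2(\delta_n\epsilon_n)^2$.
- *Mismatch.* By the second bound in (1), the expectation is at most
$$\sum_{a=1}^k\psi_a^2\,\mathbb E(\widehat\varpi_a-w_a)^2\le\sum_{a=1}^k\psi_a^2\,\frac{2\varpi_a}{n}\le\frac{4B^2sq}{n}.$$

The triangle inequality now yields
$$\mathbb E\big\{\mathbf 1_{G_1}\|\xi\|_{(s)}^2\big\}\lesssim\frac{sL}{kn}+\frac{s}{k^2}(\delta_n\epsilon_n)^2. \tag{6}$$

#### A.1.4 Final Rate

*On $G$.* No level is empty, so the convention of Remark 1 is inactive and Lemma 1 applies. Since $w_a\ge c/(2k)$, it gives $\|h\|_2\le(12k/c)\|\xi\|_{(s)}$. By Assumption 1 and (6),
$$\mathbb E\Big\{\mathbf 1_G\sum_a\varpi_ah_a^2\Big\}\le\frac{144\,Ck}{c^2}\,\mathbb E\big\{\mathbf 1_{G_1}\|\xi\|_{(s)}^2\big\}\lesssim\frac{sL}{n}+\frac sk(\delta_n\epsilon_n)^2. \tag{7}$$

*Off $G$.* Put $m=n/k$. Apply Markov's inequality and (3) to $f=\mathbf 1(A=a)$, with $\varpi_a$ as the second moment bound and $\lambda=\pm n/4$. Each of the $2k$ inequalities defining $G$ then fails with probability at most $e^{-n\varpi_a/8+n\varpi_a/16}$. Hence
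$$\mathbb P(G^c)\le2ke^{-cm/16}.$$

We also always have $|\widehat\psi_a|\le Mn$. For the Lasso, $|\widehat\psi_a|\le\|\psi\|_1\le2Bk\le Mn$. For best subset selection, a nonzero entry has $w_a\ge1/n$ and minimizes its own summand in (2), so it equals $y_a/w_a$, where $|y_a|\le M$.

It follows that $\sum_a\varpi_ah_a^2\le4M^2n^2$. The sample size condition says that $k\le e^{cm/128}$, so
$$\mathbb E\Big\{\mathbf 1_{G^c}\sum_a\varpi_ah_a^2\Big\}\le\frac{8M^2}{n}\,m^3k^4e^{-cm/16}\le\frac{8M^2}{n}\,m^3e^{-cm/32}\lesssim\frac1n .$$
Since $sL\ge1$, adding this to (7) proves the theorem. $\square$

### A.2 Proof of Theorem 2

Put $h=\widehat\psi-\psi$ and $\xi=(\mathbb P_n^2-\mathbb P)g+(\mathbb Pg-\Sigma\psi)$. Lemma 1 gives $h^T\Sigma h\le2\|\xi\|_\infty\|h\|_1$.

On $G$, Lemma 1 and (b) give $\|h\|_1\le2(s\,h^T\Sigma h/\kappa)^{1/2}$, so $h^T\Sigma h\le16s\|\xi\|_\infty^2/\kappa$. Off $G$, (c) gives $h^T\Sigma h\lesssim s\|\xi\|_\infty\le s(1+\|\xi\|_\infty^2)$. Therefore
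$$\mathbb E(h^T\Sigma h)\lesssim s\,\mathbb P(G^c)+s\,\mathbb E\|(\mathbb P_n^2-\mathbb P)g\|_\infty^2+s\,\mathbb E\|\mathbb Pg-\Sigma\psi\|_\infty^2 .$$

Apply (4) conditionally on $D_1$, with sparsity level $1$, $f_j=g_j/r$ and $q=\widehat r/r^2+\log(ek)/n$. This yields
$$\mathbb E\|(\mathbb P_n^2-\mathbb P)g\|_\infty^2\le10\left\{\frac{\mathbb E(\widehat r)\log(ek)}{n}+\frac{r^2\log^2(ek)}{n^2}\right\}\lesssim\frac{r\log k}{n}.$$
Finally, $\mathbb P(G^c)\lesssim r\log(k)/n$ by (b) and $r\gtrsim1$. $\square$
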